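# Harmonic imitation: which games can be played without observing payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blind player in a repeated symmetric zero-sum game sees the opponent's actions but never a payoff. We determine exactly when such a player can avoid losing, with a guarantee independent of the number of actions. This is possible if and only if the payoff functions are online learnable. One strategy works whenever any strategy does: *copy the opponent's move from $q$ rounds ago with probability proportional to $1/q$*. It is asymptotically optimal even when some loss is unavoidable. For win/lose/tie games of Littlestone dimension $d$, the optimal average loss is $d/\log T$, up to a factor $O(\log\log T)$.

We also show that the two exponential bounds of Blum and Dutz for beating biased opponents are necessary. Against Follow-the-Leader, however, the cost falls to $O(n^4)$ rounds when distinct actions never tie.

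## 1. Model and results

A *game* is a skew-symmetric matrix $A\in[-1,1]^{n\times n}$, where $A(x,y)$ is the payoff for playing $x$ against $y$. We extend $A$ bilinearly to mixed actions.

In round $t$ the *blind player* chooses $i_t$ and the opponent simultaneously chooses $j_t$. The blind player loses $A(j_t,i_t)$ but observes only $j_t$. The opponent knows $A$ and may be adaptive and randomized. General-sum symmetric games are covered by taking $A$ to be the scaled difference of the two payoffs.

### Previous results

Feldman, Kalai and Tennenholtz [1] introduced this model. Their Copycat strategy has average loss $O(n/\sqrt T)$ over $T$ rounds. Ablin and Cohen [2] extend this to finite Markov games and state a matching lower bound. These guarantees are empty when $n>\sqrt T$.

Duersch, Oechssler and Schipper [3] show that copying the opponent's last move is unbeatable precisely in exact potential games. This excludes even rock-paper-scissors. To my knowledge, no characterization of the large games that admit blind play was known.

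Blum and Dutz [4] ask when a blind player can *win* against a biased opponent. They study *permissible* games: payoffs lie in $\{-1,0,1\}$, and every action beats some action and loses to some action. Call a round that is not won a *miss*. They prove miss bounds of

- $O(3^n+n^4\log(nT))$ against Follow-the-Leader, and
- $O(4^n+n^4\log(nT))$ against Highest Average Payoff.

They give no lower bounds for these opponents. Their results on unknown biases require a known finite list of candidate rules.

### Avoiding loss

A *family* $\mathcal G$ is a nonempty set of games closed under renaming, deleting and duplicating actions. That is, $A\in\mathcal G$ implies $A(\phi(\cdot),\phi(\cdot))\in\mathcal G$ for every map $\phi$ between finite action sets. An infinite game generates a family in the same way, and our upper bounds apply to it because only finitely many actions occur in a play.

**Harmonic imitation.** Play arbitrarily in round 1. In round $t\ge2$, draw $q\in\{1,\dots,t-1\}$ with probability proportional to $1/q$, and play $j_{t-q}$.

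We compare four quantities.

- $h_T$ is the worst-case expected average loss of harmonic imitation over $T$ rounds in $\mathcal G$.
- $v_T$ is the minimax expected average loss of a blind strategy that knows $\mathcal G$, $T$ and $n$, with a supremum over $n$.
- $\lambda_m$ is the supremum of $\min_{s<t}\mathbb E A(X_t,X_s)$ over $A\in\mathcal G$ and jointly distributed random actions $X_0,\dots,X_m$. We call such a sequence a *ladder*, and this minimum its *margin*. A ladder is a randomized version of "the bigger number wins".
- $r_L$ is the sequential Rademacher complexity
$$r_L=\frac1L\sup_{A\in\mathcal G}\ \sup_b\ \mathbb E\max_x\sum_{\ell=1}^L\xi_\ell A(x,b_\ell).$$
Here the $\xi_\ell$ are independent fair signs, and the action $b_\ell$ is a function of $\xi_1,\dots,\xi_{\ell-1}$.

The condition $r_L\to0$ is the standard characterization of online learnability of the payoff functions $A(x,\cdot)$ [5]. All implied constants below are absolute.

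**Theorem 1.** For every family, all $T\ge3$, all $m\ge1$, and $L=\lfloor\log_3T\rfloor$:

$$\text{(a)}\qquad \lambda_T\le v_T\le h_T\le\lambda_m+O\!\left(\frac{\log 2m}{\log T}\right),$$

$$\text{(b)}\qquad \frac{r_T}{12}-O\!\left(\frac1{\log T}\right)\le h_T\le 6r_L+O\!\left(\frac1{\log T}\right).$$

Since $\lambda_m$ is nonincreasing, $v_T$ and $h_T$ both converge to $\lim_m\lambda_m$. In particular, the following are equivalent:

1. Vanishing average loss is achievable blind: $v_T\to0$.
2. Harmonic imitation achieves it: $h_T\to0$.
3. The payoff functions are online learnable: $r_L\to0$.
4. For each $\varepsilon>0$, ladders of margin $\varepsilon$ have bounded length.

Part (a) also compares speeds. Suppose any strategy, however well tailored to the family, guarantees average loss $\varepsilon$ in $m$ rounds. Then harmonic imitation guarantees $\varepsilon+\delta$ after $(2m)^{O(1/\delta)}$ rounds.

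For win/lose/tie games we can be more precise. Suppose a deterministic learner knows $A$ but not a hidden action $x$. It is repeatedly shown an action $y$, predicts $A(x,y)$, and is then told the value. The *Littlestone dimension* of $A$ is the optimal worst-case number of mistakes [6].

**Theorem 2.** Consider games with payoffs in $\{-1,0,1\}$, and let $L=\lfloor\log_3T\rfloor$.

(a) If all games in $\mathcal G$ have Littlestone dimension at most $d$, where $1\le d\le L$, then $h_T=O\big(\frac dL\log\frac{2L}d\big)$.

(b) For $d\ge3$, the family of all games of dimension at most $d$ has $v_T=\Omega\big(\frac d{d+\log T}\big)$.

(c) If the dimension is unbounded on $\mathcal G$, then $v_T\ge1/4$ for every $T$. This holds even without closure under duplication.

So the limiting loss is either $0$ or at least $1/4$. For small $\varepsilon$, the worst-case number of rounds needed to reach loss $\varepsilon$ lies between $2^{\Omega(d/\varepsilon)}$ and $2^{O((d/\varepsilon)\log(1/\varepsilon))}$.

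### Winning

*Follow-the-Leader* (FTL) plays the action with the highest total payoff, or *score*, against our past moves. *Highest Average Payoff* plays the action with the highest average realized payoff, counting unplayed actions as $0$. Both break ties by a fixed order. A *tournament* is a win/lose/tie game in which distinct actions never tie.

**Theorem 3.**

(a) Suppose the opponent's move is an arbitrary unknown function of our last $k$ moves, and that it beats $i$ whenever those moves all equal $i$. Given $k$ and $T$, a blind player can ensure $O(k\sqrt T)$ misses, whatever the number of actions.

(b) In permissible tournaments, a blind player can ensure $O(n^4)$ misses against FTL over an infinite horizon. A polynomial-time strategy ensures $O(n^4\log(nT))$ misses.

(c) For every blind strategy, there is a permissible game in which it suffers $2^{\Omega(n)}$ expected misses against FTL within $2^{O(n)}$ rounds. The same holds against Highest Average Payoff, even in tournaments.

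For comparison, a player who observes payoffs needs only $O(n^2)$ misses against either rule in (c). It predicts by the halving algorithm [4, 6] and tries each reply to each action until one wins. Blindness therefore has an exponential cost.

### Related techniques

Averaging over time scales is used in selective prediction [7] and high-dimensional calibration [8, 9]. Fishelson et al. [9] give one forecasting rule that becomes calibrated whenever an associated online linear optimization problem is learnable. Playing a calibrated forecast of the opponent also avoids loss, so their result is a close relative of the upper bound in Theorem 1(b). It does not give the optimality statement (a), the converse in (b), or the nearly linear dependence on $1/\varepsilon$ in the exponent above.

Section 2.3 adapts Petermichl's idea of expressing the kernel $1/q$ as an average of shifts on random grids [10]. The bigger-number game also governs the minimax theorem for infinite win/lose games [11].

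## 2. Proof of Theorem 1

### 2.1 The loss is almost invariant under rescaling time

For an action sequence $x=(x_1,\dots,x_T)$, define
$$\Lambda(x)=\frac1{T\ln T}\sum_{s<t}\frac{A(x_t,x_s)}{t-s}.$$
Let $\Lambda^*$ be its supremum over all sequences and all games in $\mathcal G$. Reversing a sequence negates $\Lambda$, so $|\Lambda(x)|\le\Lambda^*$.

Write $H_t=1+\frac12+\dots+\frac1t$. The lag drawn in round $t\ge 2$ is independent of $j_1,\dots,j_t$, so the expected loss in that round is
$$\mathbb E\,\frac1{H_{t-1}}\sum_{s<t}\frac{A(j_t,j_s)}{t-s}.$$
Replacing $H_{t-1}$ by $\ln T$ changes this by at most $(1+\ln(T/t))/\ln T$. The average of these errors is $O(1/\log T)$. Since the opponent can play any fixed sequence,
$$h_T=\Lambda^*+O(1/\log T).\tag{1}$$

Fix $x$. Extend it to real times by $x(u)=x_{\lceil u\rceil}$ on $(0,T]$, and then periodically. For $w\ge0$ let
$$D(w)=\frac1T\int_0^TA(x(u+w),x(u))\,du .$$

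**Lemma 4.** For every $a>0$,
$$\int_1^TD(aw)\frac{dw}w=\Lambda(x)\ln T+O(1+|\ln a|).$$

*Proof.* We have $|D|\le1$, and $D$ is linear between consecutive integers. For an integer $q\le T$,
$$D(q)=\frac1T\sum_{s\le T-q}A(x_{s+q},x_s)+O(q/T).$$
When $a=1$, the integral gives $D(q)$ weight $1/q+O(1/q^2)$ for $1<q<T$, and weight $O(1)$ at the two endpoints. Summing over $q$ proves this case.

For general $a$, the integral equals $\int_a^{aT}D(w)\,dw/w$. This differs from the case $a=1$ by at most $2|\ln a|$. ∎

### 2.2 Optimality: part (a)

*A ladder defeats every blind strategy.* Take a ladder $X_0,\dots,X_m$ of margin $\lambda$, and let $n$ be large. Independently of the ladder, choose distinct uniformly random names $\nu_1,\dots,\nu_m\in[n]$. Make $\nu_t$ a copy of $X_t$, and make every other name a copy of $X_0$. This game belongs to $\mathcal G$. The opponent plays $\nu_t$ in round $t$.

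The names and the blind player's moves are jointly independent of the ladder. In round $t$ the player picks one of $\nu_t,\dots,\nu_m$ with probability at most $m/(n-m)$. Otherwise it plays a copy of some $X_s$ with $s<t$, and loses at least $\lambda$ in expectation.

Hence some realization of the game and opponent causes expected average loss at least $\lambda-2m/(n-m)$. Letting $n\to\infty$ gives $\lambda_m\le v_m$. The inequality $v_T\le h_T$ is immediate.

*A sequence that defeats harmonic imitation yields a ladder.* Given $x$, choose $u$ uniformly in $(0,T]$. Independently choose $\rho$ with $\ln\rho$ uniform in $[0,\ln T]$. Put $X_t=x(u+t\rho)$. For $0\le s<t\le m$, Lemma 4 gives
$$\mathbb EA(X_t,X_s)=\frac1{\ln T}\int_1^TD((t-s)\rho)\frac{d\rho}\rho=\Lambda(x)+O\!\left(\frac{\log2m}{\log T}\right).$$
So $\Lambda^*\le\lambda_m+O(\log(2m)/\log T)$. Together with (1), this proves (a). ∎

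### 2.3 Learnability implies small loss

We express $\Lambda(x)$ through a martingale with only $L$ steps.

Choose $u$ uniformly in $(0,T]$. Independently choose $\theta$ with $\ln\theta$ uniform in $[0,\ln3]$. Divide $[u,u+\theta3^L]$ recursively into thirds, for $L$ levels. Let $z$ be a uniform point of this interval, and let $c_1,\dots,c_L\in\{0,1,2\}$ record the successive thirds containing it. These digits are independent and uniform. Put $f_z=A(x(z),\cdot)$.

At level $\ell$, consider the interval specified by $c_1,\dots,c_{\ell-1}$. Let $p_0,p_1,p_2$ be the distributions of $x(\cdot)$ on its three thirds, and let $\bar p$ be their average. We suppress their dependence on $\ell$. Write $p(f)$ for the mean of $f$ under $p$. With $c=c_\ell$ and indices modulo 3, define
$$Z_\ell(f)=p_{c-1}(f)-p_{c+1}(f).$$
For each fixed $f$, these are martingale differences.

**Lemma 5.** $\displaystyle \Lambda(x)\ln T=\frac{3\ln3}2\,\mathbb E\sum_{\ell=1}^LZ_\ell(f_z)+O(1)$.

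*Proof.* Let $\Gamma_\ell=A(p_1,p_0)+A(p_2,p_1)-A(p_2,p_0)$. Given $u,\theta,c_1,\dots,c_\ell$, the action $x(z)$ has law $p_{c_\ell}$. By skew-symmetry,
$$\mathbb EZ_\ell(f_z)=\frac13\,\mathbb E\sum_c\big(A(p_c,p_{c-1})-A(p_c,p_{c+1})\big)=\frac23\,\mathbb E\Gamma_\ell .$$

The thirds at level $\ell$ have length $w=\theta3^{L-\ell}$, and their position is uniform modulo $T$. Let $V$ be the difference of two independent uniform variables on $[0,1]$. Summing over levels and averaging over $\theta$ gives
$$\sum_\ell\mathbb E\Gamma_\ell=\frac1{\ln3}\,\mathbb E\int_1^{3^L}\Big(2D\big((1+V)w\big)-D\big((2+V)w\big)\Big)\frac{dw}w .$$
We have $T/3<3^L\le T$ and $\mathbb E|\ln(1+V)|<\infty$. By Lemma 4, the right side is $\Lambda(x)\ln T/\ln3+O(1)$. ∎

We use the symmetrization inequality of Rakhlin, Sridharan and Tewari [12]. For actions $y_\ell$ adapted to a filtration $(\mathcal F_\ell)$, and for either choice of sign,
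$$\mathbb E\max_{a}\ \pm\sum_{\ell=1}^L\Big(A(a,y_\ell)-\mathbb E[A(a,y_\ell)\mid\mathcal F_{\ell-1}]\Big)\le2Lr_L.\tag{2}$$

Fix $u$ and $\theta$, and split
$$Z_\ell(f)=\big(p_{c-1}(f)-\bar p(f)\big)+\big(\bar p(f)-p_{c+1}(f)\big).$$
Sample $y_\ell$ from $p_{c_\ell-1}$. Given the earlier digits and samples, its law is $\bar p$. By Jensen's inequality and (2), the sum of the first terms, maximized over the rows $f$ of $A$, has expectation at most $2Lr_L$. The second terms are bounded in the same way, sampling from $p_{c_\ell+1}$.

Since $f_z$ is a row, $\mathbb E\sum_\ell Z_\ell(f_z)\le4Lr_L$. Lemma 5, the bound $L\ln3\le\ln T$, and (1) give the upper bound in (b). ∎

### 2.4 Small loss implies learnability

For two sequences $x,y$ of length $T$, put
$$B(x,y)=\frac1{T\ln T}\sum_{s\ne t}\frac{A(x_t,y_s)}{t-s}.$$
Then $B$ is symmetric and $B(x,x)=2\Lambda(x)$. Form a sequence $z$ by choosing each $z_t$ to be $x_t$ or $y_t$ with an independent fair coin. Expanding gives $B(x,y)=4\,\mathbb E\Lambda(z)-\Lambda(x)-\Lambda(y)$. Therefore
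$$|B(x,y)|\le6\Lambda^*.\tag{3}$$

Fix $A$ and $b_1,\dots,b_T$ as in the definition of $r_T$. Let $J(\xi)$ be a maximizing action, and fix any action $o$. Set
$$\alpha_s=\mathbb E\,\xi_sA(J(\xi),b_s),\qquad \beta_s=\mathbb E\,\xi_sA(J(\xi),o).$$
Bessel's inequality gives $\sum_s\beta_s^2\le1$, so $\sum_s|\beta_s|\le\sqrt T$.

Let $\xi'$ be an independent copy of $\xi$, and define
$$x_t=J(\xi_1,\dots,\xi_{t-1},\xi'_t,\dots,\xi'_T).$$
Let $y_s^\pm=b_s$ if $\xi_s=\pm1$, and $y_s^\pm=o$ otherwise. Then
$$A(x_t,y_s^+)-A(x_t,y_s^-)=\xi_s\big(A(x_t,b_s)-A(x_t,o)\big).$$

For $s<t$ this has mean $\alpha_s-\beta_s$. For $s>t$ it has mean zero, because $\xi_s$ is independent of $(x_t,b_s)$. By (3),
$$12\Lambda^*\ge\mathbb E\big[B(x,y^+)-B(x,y^-)\big]=\sum_s\frac{(\alpha_s-\beta_s)H_{T-s}}{T\ln T}=\frac1T\sum_s\alpha_s+O\!\left(\frac1{\log T}\right).$$
The supremum of $\frac1T\sum_s\alpha_s$ over $A$ and $b$ is $r_T$. With (1), this completes the proof of Theorem 1. ∎

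## 3. Proof of Theorem 2

### (a) Upper bound

Fix $u,\theta$ in Section 2.3. By Lemma 5 and (1), it suffices to prove
$$\mathbb E\sum_\ell Z_\ell(f_z)=O\big(d\log(2L/d)\big).$$

Take a learner with mistake bound $d$. We may assume it changes its hypothesis only after mistakes, by discarding correctly predicted examples. At each level, draw a fresh sample $y_\ell\sim\bar p$ and give the learner the example $(y_\ell,f_z(y_\ell))$. Let $g_\ell$ be its hypothesis just before that example. Then
$$|Z_\ell(f_z)-Z_\ell(g_\ell)|\le3\bar p(|f_z-g_\ell|)\le6\,\bar p\{f_z\ne g_\ell\}.$$
Given $z$ and the earlier samples, $\bar p\{f_z\ne g_\ell\}$ is the probability of a mistake at level $\ell$. So replacing $f_z$ by $g_\ell$ at every level costs at most $6d$ in expectation.

A *record* lists at most $d$ levels and a label for each. There are $N\le(3eL/d)^d$ records. A fixed record defines hypotheses $g_1,\dots,g_L$ by updating the learner only at its listed levels, with its listed labels. On inconsistent data the learner uses any fixed hypothesis. Each $g_\ell$ then depends only on $y_1,\dots,y_{\ell-1}$. The actual hypotheses agree with those of some record.

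For a fixed record, put
$$U_\ell=Z_\ell(g_\ell)-\big(p_{c_\ell}(g_\ell)^2-\bar p(g_\ell)^2\big).$$
Condition on the earlier digits and samples. Let $\sigma^2$ be the variance of $p_c(g_\ell)$ for uniform $c$. The first term has mean $0$ and second moment $3\sigma^2$. The bracket has mean $\sigma^2$ and second moment at most $4\sigma^2$. Thus
$$\mathbb EU_\ell=-\sigma^2,\qquad \mathbb EU_\ell^2\le14\sigma^2,\qquad |U_\ell|\le3.$$

Since $e^a\le1+a+a^2$ for $|a|\le1$, the conditional mean of $e^{U_\ell/14}$ is at most 1. Hence $\mathbb E\exp(\sum_\ell U_\ell/14)\le1$ for each record, and
$$\mathbb E\max_{\text{records}}\sum_\ell U_\ell\le14\ln N.$$

The distribution $p_{c_\ell}$ is the next level's $\bar p$. So the brackets telescope while the hypothesis is unchanged, and their sum is at most $d+1$. Altogether,
$$\mathbb E\sum_\ell Z_\ell(f_z)\le7d+1+14d\ln(3eL/d).\qquad∎$$

### (b) Lower bound

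Let $N=2^d$. On $\mathbb Z_N$, let $x$ beat $y$ exactly when $x-y\in\{1,\dots,N/2-1\}$. The halving algorithm shows that this game has dimension at most $d$.

Choose $u$ uniformly in $[0,N)$. Independently choose $\rho\in[1/T,N]$ with $\ln\rho$ uniform. Put $X_t=\lfloor u+t\rho\rfloor\bmod N$. Let $D$ be the $N$-periodic linear interpolation of $q\mapsto A(q,0)$. For $q=t-s\in\{1,\dots,T\}$,
$$\mathbb EA(X_t,X_s)=\frac1{\ln(NT)}\int_{q/T}^{qN}D(w)\frac{dw}w .$$

We have $D\ge0$ on $[0,N/2]$ and $D(N-w)=-D(w)$. So the range $[q/T,1]$ and each full period after $N$ contribute nonnegatively. The range $[1,N]$ contributes at least $\ln(N/2-1)-\ln2=\Omega(d)$. Now apply $\lambda_T\le v_T$. ∎

### (c) The gap

If the dimension is unbounded, it is also unbounded for one of the binary relations "beats" and "loses to". Otherwise we could combine learners for the two.

By a theorem of Shelah and Hodges (see [13]), a binary class of Littlestone dimension $d$ contains $\lfloor\log_2d\rfloor$ thresholds. After exchanging roles and reversing the order if necessary, we obtain arbitrarily long sequences $(a_t),(b_t)$ such that $a_t$ beats $b_s$ if and only if $s<t$.

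The $a_t$ are distinct, as are the $b_t$. By Ramsey's theorem, we may pass to arbitrarily long subsequences on which $a_t\ne b_s$ for $s\ne t$ and, for all $s<t$,
$$A(a_t,a_s)=\alpha,\qquad A(b_t,b_s)=\beta,\qquad A(a_s,b_t)=\gamma\le0,$$
for constants $\alpha,\beta,\gamma$.

If $\alpha$ or $\beta$ is nonzero, the corresponding sequence or its reversal is a ladder of margin 1. Otherwise choose each $X_t$ independently and uniformly from $a_t,b_t$. The margin is then $(1-\gamma)/4\ge1/4$.

In either case the rungs are distinct actions. Restrict the game to $n$ rungs and name them by a uniformly random permutation. Let the opponent play the top $T$ rungs in increasing order. As in Section 2.2, the expected average loss is at least $1/4-2T/(n-T)$. Let $n\to\infty$. ∎

## 4. Proof of Theorem 3

### (a) Unknown rules with bounded memory

We record a winning line of play and then replay it. Choose $a_1,\dots,a_k$ arbitrarily. To find $a_t$, play $a_{t-k},\dots,a_{t-1}$ and observe the opponent's next move $j$. Then play $j$ for $k$ rounds, and let $a_t$ be the opponent's next move. By assumption, $a_t$ beats $j$.

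Each extension takes $2k+2$ rounds. After $\lceil\sqrt T\rceil$ extensions, repeat the whole line until the horizon. Each pass misses at most its first $k$ rounds, so there are $O(k\sqrt T)$ misses in total. ∎

### (b) FTL in tournaments

*Every switch reveals a winning reply.* Suppose FTL switches from $j$ to $j'$ just after we play $i$. Because tie-breaking is fixed, $A(j',i)>A(j,i)$. If $i=j$, then $j'$ beats $j$. If $i\ne j$, then $A(j,i)=-1$, so $i$ beats $j$. We record these replies.

*A new leader can be dislodged quickly.* Suppose we have just observed a switch from $j'$ to $j$. Let $c$ be the vector of our play counts at which $j'$ was last chosen, and suppose every $c_i\ge1$.

The unknown integer vector $\Delta=A(j,\cdot)-A(j',\cdot)$ is nonzero and has entries in $[-2,2]$. It satisfies $\Delta\cdot c\le0$. We have made two moves since $c$, so $j$ now leads $j'$ by at most 4.

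Relabel so that $c_1\ge\dots\ge c_n$, and put $K=2n+5$. Start with the vector $u=0$. For $i=1,\dots,n$, add to $u$ first $Ke_i$ and then
$$d^i=\frac{2K}{c_i}\sum_{l>i}c_le_l .$$
After each addition, play actions so that our added counts equal $\lfloor u\rfloor$. Every entry of $d^i$ is at most $2K$, so the whole schedule takes $O(n^3)$ rounds.

Let $i$ be the first index with $\Delta_i\ne0$. Earlier additions do not increase $\Delta\cdot u$.

- If $\Delta_i<0$, adding $Ke_i$ gives $\Delta\cdot u\le-K$.
- If $\Delta_i>0$, then $\Delta\cdot d^i\le-2K\Delta_i$, so the two additions together give $\Delta\cdot u\le-K$.

Rounding costs at most $2n$. At that point the lead of $j$ over $j'$ is at most $4+2n-K<0$. We therefore observe a switch within $O(n^3)$ rounds, and we abandon the schedule as soon as we do.

*The strategy.* Play each action once, and then play one more round. Copy the opponent's current action until it switches. This takes $O(n)$ rounds, because an action that beats it trails by $O(n)$ and gains one point per round.

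From then on, whenever the opponent switches to an action with no recorded reply, dislodge it. In all other rounds, predict the opponent's action and play the recorded reply if there is one.

There are at most $n$ dislodgings, costing $O(n^4)$ rounds. Every other miss after the opening is a prediction error or triggers a dislodging. Halving over all games and tie-breaking orders makes $O(n^2)$ prediction errors. The polynomial-time ellipsoid predictor of [4] makes $O(n^4\log(nT))$. ∎

### (c) Exponential lower bounds

We use random games, so it suffices to treat deterministic players.

Fix $M$. In a sequence of symbols, call a symbol *favored* if some prefix contains it as a strict majority and has at most $M$ other entries.

**Lemma 6.** At most $1+\log_2(M+1)$ symbols are favored.

*Proof.* Order the favored symbols by their first such prefix. In its prefix, each occurs more often than all earlier ones together. By induction, the $l$-th occurs at least $2^{l-1}$ times, and the earlier ones occur at least $2^{l-1}-1$ times in total. Hence $2^{l-1}-1\le M$. ∎

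**Highest Average Payoff.** Let action 1 come first in the tie-breaking order. It beats every other action except a uniformly random $\beta$, to which it loses. The other actions form a fixed tournament containing a Hamiltonian cycle.

The opponent stays on action 1 until $\beta$ is a strict majority of our moves other than 1. Run the player against constant action 1 for $T=M=\lfloor2^{(n-3)/2}\rfloor-1$ rounds. By Lemma 6, with probability at least $1/2$, $\beta$ is not favored among those moves. The real play then agrees with this run, and at least half its rounds are misses.

**FTL.** The idea is that sustained winning brings a hidden *boss* to the lead, but only once its score is exponentially large. Finding an action that beats the boss is then exponentially expensive.

Let $s\ge3$ and $M=2^{s-3}$. The actions are:

- *targets* $a_{i,e}$ and *weapons* $w_{i,e}$ for $i\in[s]$ and $e\in\{0,1\}$, together called *public*;
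- $4s$ boss candidates, of which a uniformly random one is the *true boss*;
- $4s$ triples of key candidates, of which an independent uniformly random triple holds the *true keys*;
- three *sinks*.

Thus $n=20s+3$. Other sizes are obtained by adding boss candidates. All pairs tie except as follows.

1. Weapon $w_{i,e}$ beats $a_{i,e}$. If $i<s$, it loses to both targets of level $i+1$. If $i=s$, it loses to every other target.
2. The true boss beats $w_{s,0}$ and $w_{s,1}$. A false boss loses to every public action except those two.
3. The true keys form a three-cycle, and each beats the true boss. False keys lose to every public action.
4. The sinks form a three-cycle and lose to all other actions.

The game is permissible. Targets come first in the tie-breaking order.

*Scores.* Let $x_{i,e}$ and $y_{i,e}$ count our plays of $w_{i,e}$ and $a_{i,e}$. Let $X_i$ and $Y_i$ be their sums over $e$, with $X_0=0$ and $Y=\sum_iY_i$. Let $B,B'$ count our plays of true and false bosses, and $Q,Q'$ those of true and false keys.

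Subtract $B'+Q'$ and the number of sink plays from every score. The scores become:

| Action | Score |
|---|---|
| $a_{i,e}$, $i<s$ | $X_s+X_{i-1}-x_{i,e}$ |
| $a_{s,e}$ | $X_s+X_{s-1}-2x_{s,e}$ |
| $w_{i,e}$, $i<s$ | $y_{i,e}-Y_{i+1}$ |
| $w_{s,e}$ | $2y_{s,e}-Y-B-B'$ |
| true boss | $X_s-B'-Q-Q'$ |
| true key | at most $B+Q-B'-Q'$ |
| all others | at most $0$ |

The scores of the two level-$s$ targets sum to $2X_{s-1}\ge0$. So FTL plays a non-target only when its score is positive. In particular, it never plays false candidates or sinks, and our plays of those actions are always misses.

*Luck.* Consider two auxiliary runs of the player.

- In run 1, FTL is restricted to public actions. By the table, this run depends on neither hidden choice.
- In run 2, FTL may also use the true boss. This run does not depend on the choice of keys.

Call the player *lucky* if the true boss is favored among its boss-candidate plays in run 1, or the true triple is favored among its key-candidate plays in run 2. By Lemma 6, this has probability at most $2s/(4s)=1/2$.

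Suppose the player is not lucky and has at most $M$ misses in $T$ rounds. We show that $T<3\cdot4^s$.

*Step 1: $B\le2M$ and $Y\le2sM$.* Let $\Phi$ be the maximum of $0$ and the scores of the two level-$s$ weapons. Those two scores have nonpositive sum, so a win against either weapon lowers $\Phi$ by one.

Only playing a level-$s$ target can raise $\Phi$, and by at most one. Such a target can also win against a level-$(s-1)$ weapon. But after that win $Y_s\le Y_{s-1}$, so $\Phi=0$.

Thus $\Phi$ rises only in misses, and there are at most $M$ wins against level-$s$ weapons. The true boss can win against nothing else, so $B\le2M$.

A win against $w_{i,e}$ with $i<s$ uses a level-$(i+1)$ target at a time when $Y_{i+1}<Y_i$. It does not increase $\max_iY_i$. There are at most $2M$ other target plays, so $Y\le2sM$.

*Step 2: FTL never plays a key, and $Q\le Q'$ throughout.* Suppose it has played no key so far. Then the play agrees with run 2. Since $Q'\le M$ and the player is not lucky, $Q\le Q'$.

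If FTL has not played the boss either, the play agrees with run 1, so likewise $B\le B'$. Every key then has nonpositive score.

If FTL has played the boss, then at that time $X_s$ exceeded every target's score. By the table, $X_i\ge2X_{i-1}+2$ for $i<s$, and $X_s>X_{s-1}$. So from then on
$$X_s\ge2^s-1>4M\ge B+2Q.$$
Every key therefore scores less than the boss. In both cases FTL's next move is not a key, which completes the induction.

*Step 3: few weapon plays.* The boss's score is at least $X_s-2M$. Weapon $w_{i,e}$ wins only when $a_{i,e}$ leads, which requires $x_{i,e}\le X_{i-1}+2M$. Allowing for the last such win and for the misses, the final counts satisfy $x_{i,e}\le X_{i-1}+4M$. Hence $X_i\le8M(2^i-1)$.

Adding the plays of weapons, targets, the true boss, true keys and all other actions,
$$T\le16M2^s+2sM+2M+M+M\le20M2^s<3\cdot4^s.$$
So, with probability at least $1/2$, the player misses more than $2^{s-3}$ of the first $3\cdot4^s$ rounds. ∎

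## 5. What remains open

The bounds in Theorem 2 differ by a factor $\log(2L/d)$. Theorem 1 characterizes when a blind player can avoid losing, but Theorem 3 does not characterize all opponents that can be beaten. Optimal exploitation of randomized biases, raised in [4], is also not addressed here.

## References

1. M. Feldman, A. Kalai, M. Tennenholtz. Playing games without observing payoffs. ICS 2010.
2. D. Ablin, A. Cohen. Playing Markov games without observing payoffs. arXiv:2509.00179.
3. P. Duersch, J. Oechssler, B. Schipper. When is tit-for-tat unbeatable? *Int. J. Game Theory* 43, 2014.
4. A. Blum, M. Dutz. Winning without observing payoffs: exploiting behavioral biases to win nearly every round. ITCS 2024; arXiv:2404.00150.
5. A. Rakhlin, K. Sridharan, A. Tewari. Online learning via sequential complexities. *JMLR* 16, 2015.
6. N. Littlestone. Learning quickly when irrelevant attributes abound. *Machine Learning* 2, 1988.
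7. A. Drucker. High-confidence predictions under adversarial uncertainty. ITCS 2012.
8. B. Peng. High dimensional online calibration in polynomial time. 2025.
9. M. Fishelson, N. Golowich, M. Mohri, J. Schneider. High-dimensional calibration from swap regret. 2025.
10. S. Petermichl. Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol. *C. R. Acad. Sci. Paris* 330, 2000.
11. S. Hanneke, R. Livni, S. Moran. Online learning with simple predictors and a combinatorial characterization of minimax in 0/1 games. COLT 2021.
12. A. Rakhlin, K. Sridharan, A. Tewari. Sequential complexities and uniform martingale laws of large numbers. *Probab. Theory Related Fields* 161, 2015.
13. N. Alon, R. Livni, M. Malliaris, S. Moran. Private PAC learning implies finite Littlestone dimension. STOC 2019.
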